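# Recursive Feature Machines Learn Multi-Index Models at the Minimax Rate from Polynomially Many Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

A common recipe for supervised dimension reduction fits a regressor, estimates the expected gradient outer product (EGOP) from the fit, transforms the inputs by this matrix, and repeats. We analyze the full iteration when the regressor is Gaussian kernel ridge regression. This is the recursive feature machine, run here with fresh batches of data. Suppose the regression function depends on $s$ linear combinations of $d$ inputs through a link of smoothness $\beta>1$. After $O(\log\log n)$ iterations the squared error is at most $(d^{\kappa}/n)^{2\beta/(2\beta+s)}$ up to logarithms, where $\kappa=\lfloor\beta/(\beta-1)\rfloor$. The exponent of $n$ is minimax. The bound holds once $n$ exceeds a fixed power of $d$, for any unknown sub-Gaussian input law that has been smoothed by Gaussian noise. For Gaussian inputs and $\beta>2$ this power is the leap exponent of the link, so staircase functions are learned from $d^{1+\epsilon}$ samples.

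## 1 Introduction

In a multi-index model, the regression function on $\mathbb R^d$ varies only along an unknown subspace $S$ of dimension $s\ll d$. All its gradients lie in $S$, so their second moment matrix, the EGOP, identifies $S$. This suggests a bootstrap: a fit gives an EGOP estimate, the estimate gives better coordinates, and better coordinates give a better fit. The TrIM algorithm of Baptista, O'Reilly and Xie (2024) runs this loop with Mondrian forests. The recursive feature machine (RFM) of Radhakrishnan et al. (2024) runs it with kernel ridge regression.

Both methods improve with iteration in experiments, but their theory for nonlinear multi-index models stops after one update. Baptista et al. obtain rates whose exponent still degrades with $d$. They ask whether further iterations lead to the rate of an $s$-dimensional problem, and they note that RFM lacks such guarantees. Zhu et al. (2026) analyze the first EGOP estimate of RFM in high dimension and leave the second fit as a conjecture. Two questions are therefore open for these algorithms. Does the iteration reach the $s$-dimensional rate? Can it do so from a number of samples that is polynomial in $d$?

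We answer both questions positively for RFM with the Gaussian kernel. Theorem 4 gives rates for the EGOP and for $S$ with no $d$ in the exponent. Theorem 5 shows that the final fit attains the minimax exponent. Theorem 7 shows that for Gaussian inputs the required sample size is governed by the *leap* of the link. The leap can equal one even when the first fit sees only one of the $s$ directions. The algorithm has no separate initialization, eigendecomposition or rank truncation. Only its scalar parameters change between iterations.

Early EGOP estimates need not be accurate, so the proof rests on two one-sided bounds instead.

- The estimate *dominates* the outer product of any weighted average of the fitted gradients. Integration by parts places such an average near $S$ once the residual is nearly orthogonal to suitable test functions.
- Spurious directions do harm only through their total trace. A dimension-free Bernstein inequality controls that trace.

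We show that a metric with these two properties yields a better fit, and hence a better metric.

### 1.1 Related Work

EGOP estimation was studied by Trivedi et al. (2014). O'Reilly (2024) bounds the risk of oblique Mondrian forests when an approximate subspace is given. Structure-adaptive methods (Hristache et al., 2001; Xia et al., 2002; Dalalyan et al., 2008) iterate local linear fits on increasingly elongated neighborhoods, and our bandwidth schedule follows their idea. They begin with a $d$-dimensional local smoother, and their guarantees treat $d$ as fixed. The device of testing gradients against smooth functions appears in that literature and in Yuan et al. (2023), who assume a known input density. Kokot et al. (2026) and Wu and Maggioni (2026) study local versions for curved index sets. The latter obtain polynomial dependence on $d$ from an inverse-regression initialization, with at least $s$ response coordinates.

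The closest results concern RFM itself. Zhu et al. (2025) treat a diagonal variant for polynomials of few coordinates and identify the role of the leap there. Zhu et al. (2026) treat polynomial links on the hypercube under an incoherence condition. They show that the first EGOP estimate recovers $S$ from $d^{p+\delta}$ samples if the part of the target of degree at most $p$ already involves every direction of $S$. Cheng et al. (2026) describe the trajectory of linear RFM. Huang et al. (2025) obtain risk bounds when the linear map inside the kernel is chosen by empirical risk minimization. To our knowledge, no earlier work proves convergence of the full-matrix RFM iteration for nonlinear multi-index models.

The leap was introduced for gradient descent on neural networks (Abbe et al., 2023; Bietti et al., 2023; Dandi et al., 2024). Purpose-built algorithms with polynomial dependence on $d$ exist for Gaussian inputs (Damian et al., 2025) and for log-concave inputs (Diakonikolas et al., 2026). See Bruna and Hsu (2025) for a survey.

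### 1.2 Outline

Section 2 fixes the model and the two estimators used in each iteration. Section 3 gives the algorithm and its tuning. Section 4 states the results, and Section 5 discusses what remains open. All proofs are in the appendices.

## 2 Regression setting and notation

We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. Here $X$ has unknown law $\mu$, and
$$Y=f(X)+\varepsilon,\qquad \mathbb E[\varepsilon\mid X]=0,\qquad \mathbb E[\varepsilon^2\mid X]\le L^2 .$$
A single constant $L\ge1$ bounds all model parameters.

**Assumption 1.** $f(x)=g(U^Tx)$, where $U\in\mathbb R^{d\times s}$ has orthonormal columns.

Let $S$ be the range of $U$, let $P_S=UU^T$, and let $P_\perp=I-P_S$. For functions, $\|\cdot\|_p$ is the $L^p(\mu)$ norm and $\|\cdot\|=\|\cdot\|_2$. For matrices, $\|\cdot\|$ is the operator norm.

### 2.1 Kernel ridge regression

For a matrix $M\succeq0$, let $\mathcal H_M$ be the reproducing kernel Hilbert space of
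$$K_M(x,x')=\exp\big(-\tfrac12(x-x')^TM(x-x')\big),$$
with norm $\|\cdot\|_M$. Given a batch of $N$ observations and $\lambda>0$, define
$$\hat f=\operatorname*{arg\,min}_{u\in\mathcal H_M}\ \frac1N\sum_{i=1}^N\big(Y_i-u(X_i)\big)^2+\lambda\|u\|_M^2. \tag{1}$$
This is isotropic kernel ridge regression on the transformed inputs $M^{1/2}X_i$.

### 2.2 Estimation of the expected gradient outer product

The EGOP is $H=\mathbb E[\nabla f(X)\nabla f(X)^T]$. Given $\hat f$ and the inputs $X_1',\dots,X_N'$ of another batch, we estimate it by
$$\hat H=\frac1N\sum_{i=1}^N\nabla\hat f(X_i')\,\nabla\hat f(X_i')^T. \tag{2}$$

## 3 The recursive feature machine

**Algorithm 1.** Split the data into $2T+2$ batches of size $N=\lfloor n/(2T+2)\rfloor$ and set $\hat H_{-1}=0$. For $t=0,\dots,T$:

1. Set $M_t=m_t\hat H_{t-1}+\tau_tI$.
2. Compute $\hat f_t$ by (1) with $M=M_t$, using a fresh batch.
3. Compute $\hat H_t$ from $\hat f_t$ by (2), using a fresh batch.

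Return $\hat f_T$ and $\hat H_T$.

The scalar $m_t$ is an inverse squared bandwidth, and $\tau_t$ is the usual safeguard against losing directions. Fresh batches play the role of the honesty assumption in Baptista et al. (2024).

The tuning is deterministic and depends only on $n,d,s$ and the smoothness $\beta>1$. Put
$$\Lambda=\log n,\qquad \kappa=\lfloor\beta/(\beta-1)\rfloor,\qquad \lambda=\Lambda^{\beta+1}/N,$$
and note that $\kappa=1$ when $\beta>2$. Let $a=a(\beta)>0$ be small enough to satisfy (11) below.

*Stage 1 (search).* For $t\le T_1=s+\lceil\beta\log\Lambda\rceil$, take
$$m_t=\Lambda^{-\beta-2},\qquad \tau_t=\Lambda^{-\beta}/d.$$

*Stage 2 (refinement).* Define the initial and final resolutions
$$\Omega_\circ=\Lambda^{1/2-a},\qquad \Omega_\star=\Lambda^{-3}(n/d^\kappa)^{1/(2\beta+s)}.$$
Set $\Omega_{T_1}=\Omega_\circ$ and $\Omega_{t+1}=\min(\Omega_t^{1+a},\Omega_\star)$. Let $T$ be the first index with $\Omega_T=\Omega_\star$. For $T_1\le t<T$, take
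$$\tau_{t+1}=\Omega_t^{-2\beta}/d,\qquad m_{t+1}=\begin{cases}\Omega_{t+1}^2/\Lambda^{1-a}&\text{if }\Omega_t\le\Lambda^{1/a},\\ \Omega_{t+1}^2&\text{otherwise.}\end{cases}$$

Then $T=O(\log\log n)$. For $d\le n$ the algorithm uses $O(n^3)$ arithmetic operations.

## 4 Theoretical Results

**Assumption 2.** We have $L^{-1}\nu\le\mu\le L\nu$, where $\nu$ is the law of $Z+G$. Here $G\sim N(0,I_d)$ is independent of $Z$, and $\mathbb E\exp(\langle v,Z\rangle^2/L^2)\le2$ for every unit vector $v$.

The law of $Z$ is otherwise arbitrary. It may be discrete, supported on a manifold, or have strongly dependent coordinates. Any fixed variance of $G$ reduces to this case by rescaling.

**Assumption 3.** For some $\beta>1$, the link $g$ and its partial derivatives of order less than $\beta$ are bounded by $L$. Those of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$. Moreover, $H\succeq P_S/L$.

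Below, $C$ and $c$ are positive constants that depend only on $s,\beta,L$. The threshold $n_0$ may also depend on $\epsilon$. None of them depends on $d$. Let $\hat S$ be the span of the top $s$ eigenvectors of $\hat H_T$.

**Theorem 4.** *Let Assumptions 1–3 hold. There is $k=k(s,\beta,L)\ge\kappa$ such that the following holds for every $\epsilon>0$. If $n\ge\max(n_0,d^{k+\epsilon})$, then with probability at least $1-(\log n)^{-a/2}$,*
$$\|\hat H_T-H\|\le(\log n)^C\Big(\frac{d^\kappa}{n}\Big)^{\frac{\beta-1}{2\beta+s}},\qquad \|P_{\hat S}-P_S\|_F^2\le(\log n)^C\Big(\frac{d^\kappa}{n}\Big)^{\frac{2\beta}{2\beta+s}}.$$

For $\beta\le3/2$, the one-step EGOP rate of Baptista et al. (2024) is $n^{-(\beta-1)/(2\beta+d)}$ in our notation. The first bound replaces $d$ by $s$ in this exponent.

**Theorem 5.** *Under the conditions of Theorem 4, and on the same event,*
$$\|\hat f_T-f\|^2\le C(\log n)^{6\beta}\Big(\frac{d^\kappa}{n}\Big)^{\frac{2\beta}{2\beta+s}}.$$

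**Remark 6.** The exponent $2\beta/(2\beta+s)$ cannot be improved even when $U$ is known (Stone, 1982). Nor should one expect a universal value of $k$. Already for Gaussian inputs and $s=1$, there are smooth links for which statistical query algorithms need an arbitrarily large power of $d$ samples (Damian et al., 2024).

### 4.1 Gaussian inputs and the leap exponent

For $\mu=N(0,I_d)$ we can name the exponent $k$. Fix an integer $\ell\ge1$ and let $\zeta\sim N(0,I_s)$. Define subspaces of $\mathbb R^s$ by $S_0=\{0\}$ and
$$S_{j+1}=\operatorname{span}\big\{\mathbb E[\,p(P_{S_j}\zeta)\,q(\zeta)\,\nabla g(\zeta)\,]:\ p,q\text{ polynomials},\ \deg q\le\ell-1\big\}.$$
These subspaces increase with $j$. The new directions at each step are those that occur in Hermite terms of $g$ of degree at most $\ell$ in the variables not yet found. The *leap* of $g$ is the least $\ell$ for which $S_s=\mathbb R^s$. It is finite under Assumption 3, because polynomials are dense in Gaussian $L^2$.

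**Theorem 7.** *Let $\mu=N(0,I_d)$, let Assumptions 1 and 3 hold, and let $g$ have leap $\ell$. Then Theorems 4 and 5 hold with $k=\max(\ell,\kappa)$, where the constants may now depend on $g$.*

For example, consider
$$g(z)=\sin z_1+\sin z_1\sin z_2+\dots+\sin z_1\cdots\sin z_s .$$
Taking $p(z)=z_1\cdots z_j$ at step $j$ shows that its leap is one. So RFM learns it from $d^{1+\epsilon}$ samples. Since $\beta$ may be taken arbitrarily large, the error can be made at most $(d/n)^{1-\delta}$ for any fixed $\delta>0$. This nearly matches the parametric rate $d/n$.

By contrast, every Hermite term that involves $z_s$ has degree at least $s$. A rotation-invariant kernel fit needs about $d^s$ samples to learn such terms (see Ghorbani et al., 2021, for spherical inputs).

## 5 Conclusion and Future Directions

Iterating the EGOP transformation removes the ambient dimension from the exponent of the rate and leaves only a polynomial dependence on it. For Gaussian inputs, iteration also finds directions that are out of reach of the first fit.

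Several questions remain. Our proof uses fresh batches, whereas implementations reuse the data. It needs a Gaussian component in the inputs, so it does not cover the uniform law on a cube. It treats the Gaussian kernel, and not the Laplace kernel or Mondrian forests. Finally, for $\ell\ge2$ specialized methods can use fewer than $d^\ell$ samples, and we do not know the exact threshold for RFM.

## Appendix A. Analysis of one iteration

Throughout the appendices, $n\ge n_0$, $\rho=\Lambda^{-a}$ and $b=\min(\beta,2)$. We use the bounds
$$N\ge n/\Lambda,\qquad 1/n\le\lambda\le\Lambda^{\beta+2}/n,\qquad d^k/n\le n^{-\epsilon/(k+\epsilon)}.$$
All $o(1)$ terms are uniform in $d$. Assumption 2 and the triangle inequality give, for $p\ge1$ and $M\succeq0$,
$$\|\langle v,X\rangle\|_p\le C\sqrt p\,|v|,\qquad \|X^TMX\|_p\le Cp\operatorname{tr}M. \tag{3}$$

### A.1 The function spaces

We complexify all spaces. Taking a real part does not increase any norm. Facts (F1) and (F2) are standard.

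**(F1)** Let $w\sim N(0,M)$, and let $h$ be a square-integrable random variable on the same probability space. Then $u(x)=\mathbb E[he^{iw\cdot x}]$ lies in $\mathcal H_M$, with $\|u\|_M^2\le\mathbb E|h|^2$. Every $u\in\mathcal H_M$ has such a representation with equality. In particular, $\sup|\nabla u|^2\le\operatorname{tr}(M)\|u\|_M^2$.

**(F2)** Let $\mathcal F(M)$ be the space with kernel $\exp(x^TMx')$. The map $F\mapsto Fe^{-x^TMx/2}$ is an isometry from $\mathcal F(M)$ onto $\mathcal H_M$. The product rule for kernels (Aronszajn, 1950) gives
$$\|F_1F_2\|_{\mathcal F(M_1+M_2)}\le\|F_1\|_{\mathcal F(M_1)}\|F_2\|_{\mathcal F(M_2)}.$$
If $\xi\xi^T\preceq\alpha M$, then the powers $(\xi\cdot x)^j$ are orthogonal in $\mathcal F(M)$, with squared norms at most $j!\,\alpha^j$. Hence $\|e^{i\xi\cdot x}\|^2_{\mathcal F(M)}\le e^\alpha$.

**(F3)** Put $q=x^TMx/2$ and $\chi_M=e^{-q}\sum_{j<\kappa}q^j/j!$. Then
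$$\|1-\chi_M\|_4\le C(\operatorname{tr}M)^\kappa,\qquad \|\chi_MF\|_M^2\le Cd^{\kappa-1}\|F\|^2_{\mathcal F(M/2)}.$$
The first bound follows from $0\le1-\chi_M\le q^\kappa$ and (3). For the second, diagonalizing $M$ gives $\|q\|^2_{\mathcal F(M/r)}\le r^2d$ for $r>0$. The product rule then gives $\|q^j\|^2_{\mathcal F(M/2)}\le Cd^j$ for $j<\kappa$, and (F2) finishes the argument.

### A.2 The regression step

Let $\Sigma=\mathbb E[K_M(X,\cdot)\otimes K_M(X,\cdot)]$. This is an operator on $\mathcal H_M$ with trace one. Define
$$\mathcal A(M)=\min_{u\in\mathcal H_M}\big\{\|u-f\|^2+\lambda\|u\|_M^2\big\},\qquad \mathcal N(M)=\operatorname{tr}\big[\Sigma(\Sigma+\lambda)^{-1}\big].$$
Then $\mathcal A(M)\le L^2$ and $\mathcal N(M)\le1/\lambda$. The minimizer $f_\lambda$ satisfies
$$\mathbb E[(f-f_\lambda)(X)\,u(X)]=\lambda\langle f_\lambda,u\rangle_M\qquad\text{for all real }u\in\mathcal H_M. \tag{4}$$
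The next lemma is a standard bound in the style of Caponnetto and De Vito (2007).

**Lemma 8.** *Fix $M$. With probability at least $1-2\rho$,*
$$\|\hat f-f_\lambda\|^2\le\Lambda^{-\beta},\qquad \lambda\|\hat f\|_M^2\le C,\qquad \|\hat f-f\|^2\le C\mathcal A(M)+\frac{C\mathcal N(M)}{\rho N}.$$
*Moreover, $\mathcal N(M)/(\rho N)\le\Lambda^{-\beta}$, so $\|\hat f-f\|\le C$.*

*Proof.* Let $\Sigma_\lambda=\Sigma+\lambda$, let $\hat\Sigma$ be the empirical version of $\Sigma$, and put $\xi_i=\Sigma_\lambda^{-1/2}K_M(X_i,\cdot)$. Then $\|\xi_i\|_M^2\le1/\lambda$ and $\mathbb E\|\xi_i\|_M^2=\mathcal N(M)$.

We use the following inequality (Tropp, 2015, Theorem 7.7.1; see Minsker, 2017, for the passage to operators). If $Z_i$ are independent, centered and self-adjoint, with $\|Z_i\|\le r$ and $\sum\mathbb EZ_i^2\preceq V$, then
$$\mathbb P\Big(\big\|\textstyle\sum Z_i\big\|\ge t\Big)\le\dfrac{8\operatorname{tr}V}{\|V\|}\exp\Big(-\dfrac{t^2/2}{\|V\|+rt/3}\Big)\quad\text{for }t\ge\|V\|^{1/2}+r/3.$$
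Apply it to the centered versions of $\xi_i\otimes\xi_i$. Take $r=1/\lambda$, $t=N/2$ and $V=(N/\lambda)(\Sigma\Sigma_\lambda^{-1}+Q)$, where $Q$ is any rank-one projection. We get $\hat\Sigma+\lambda\succeq\Sigma_\lambda/2$, except with probability $C\lambda^{-1}e^{-c\lambda N}\le\rho$.

Next, $\hat f-f_\lambda=(\hat\Sigma+\lambda)^{-1}z$, where
$$z=\frac1N\sum_i(Y_i-f_\lambda(X_i))K_M(X_i,\cdot)-\lambda f_\lambda .$$
By (4), $z$ is centered. Hence
$$\mathbb E\|\Sigma_\lambda^{-1/2}z\|_M^2\le\frac{L^2\mathcal N(M)+\mathcal A(M)/\lambda}{N}.$$
By Markov's inequality, with probability at least $1-2\rho$,
$$\|\hat f-f_\lambda\|^2+\lambda\|\hat f-f_\lambda\|_M^2\le4\|\Sigma_\lambda^{-1/2}z\|_M^2\le\frac{C\,(\mathcal N(M)+\mathcal A(M)/\lambda)}{\rho N}.$$
All the claims follow, since $\rho\lambda N=\Lambda^{\beta+1-a}$. ∎

### A.3 A lower bound on the EGOP estimate

We say that $\hat H$ *covers $S$ with error $\eta$* if some $B\in\mathbb R^{d\times s}$ satisfies
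$$\|B-U\|\le\eta,\qquad BB^T\preceq C\hat H.$$
The constant $C$ is that of Lemma 9. In the proof of Theorem 7 it may be a larger constant that depends on $g$.

**Lemma 9.** *Condition on $\hat f$. With probability at least $1-3\rho$,*
$$\operatorname{tr}\hat H\le\|\nabla\hat f\|^2/\rho,\qquad \operatorname{tr}(P_\perp\hat H)\le\|P_\perp\nabla\hat f\|^2/\rho,$$
*and $\hat H$ covers $S$ with error $C\|\hat f-f\|+C\|\nabla\hat f\|/\sqrt{\rho N}$.*

*Proof.* The trace bounds are Markov's inequality.

Under $\nu$, the second moment matrix of $\nabla g(U^TX)$ is at least $L^{-2}I$. Mollify $\nabla g$ at a small constant scale and multiply by a constant matrix. This gives $\psi:\mathbb R^s\to\mathbb R^s$, bounded by $C$ together with its first derivatives, such that
$$\mathbb E_\nu\big[\nabla g(U^TX)\,\psi(U^TX)^T\big]=I.$$
Put $\Psi(x)=\psi(U^Tx)\frac{d\nu}{d\mu}(x)$, which is bounded by $C$, and define
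$$B=\frac1N\sum_i\nabla\hat f(X_i')\,\Psi(X_i')^T.$$
By Cauchy–Schwarz, $|B^Tv|^2\le Cv^T\hat Hv$ for all $v$. That is, $BB^T\preceq C\hat H$.

Write $\psi_j$ for the $j$th component of $\psi(U^T\cdot)$. For a unit vector $v$, Gaussian integration by parts in $G$ gives
$$v^T(\mathbb EB-U)e_j=\mathbb E_\nu[\psi_j\,\partial_v(\hat f-f)]=\mathbb E\big[(\hat f-f)\,(\langle v,G\rangle\psi_j-\partial_v\psi_j)\big],$$
where the functions on the right are evaluated at $Z+G$. So $\|\mathbb EB-U\|\le C\|\hat f-f\|$. Finally, $\mathbb E\|B-\mathbb EB\|_F^2\le C\|\nabla\hat f\|^2/N$, and Markov's inequality completes the proof. ∎

### A.4 A dimension-free Bernstein inequality

**Lemma 10.** *Let $u\in\mathcal H_M$, and let $v$ be a bounded $C^1$ function with bounded gradient.*

*(a) For every orthogonal projection $P$,*
$$\|P\nabla u\|^2\le C\|P\nabla v\|^2+C(1+\operatorname{tr}PM)\big(\Lambda\|u-v\|^2+n^{-8}\|u\|_M^2\big).$$
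*(b) If also $v\in\mathcal H_{M'}$, then*
$$\|\nabla(u-v)\|^2\le C(1+\operatorname{tr}M+\operatorname{tr}M')\big(\Lambda\|u-v\|^2+n^{-8}\|u\|_M^2+n^{-8}\|v\|_{M'}^2\big).$$

*Proof.* It suffices to work under $\nu$. Condition on $Z$ and $(I-P)G$, and view all functions as functions of the standard Gaussian vector $y=PG$. Let $u=\sum_ju_j$ be the decomposition by Hermite degree. Then $\mathbb E|\nabla_yu|^2=\sum_jj\,\mathbb E|u_j|^2$.

The degree-$j$ part of $e^{i\omega\cdot y}$ has squared norm $e^{-|\omega|^2}|\omega|^{2j}/j!$. By (F1) and Cauchy–Schwarz,
$$\mathbb E|u_j|^2\le\|u\|_M^2\,\mathbb P(J=j),$$
where, given $w\sim N(0,M)$, the variable $J$ is Poisson with mean $|Pw|^2$.

Let $\vartheta=1+\operatorname{tr}PM$ and $t=\log(1+1/(4\vartheta))$, so that $t\ge1/(8\vartheta)$. Then $\mathbb Ee^{tJ}=\mathbb Ee^{|Pw|^2/(4\vartheta)}\le e^{1/2}$. Also $J\mathbf 1\{J>D\}\le(2/t)e^{tJ}e^{-tD/2}$. Hence, for any $D\ge128\vartheta\Lambda$,
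$$\sum_{j>D}j\,\mathbb E|u_j|^2\le C\vartheta n^{-8}\|u\|_M^2. \tag{5}$$

For (a), take $D=128\vartheta\Lambda$ and write $u_j=(u-v)_j+v_j$. This gives
$$\sum_{j\le D}j\,\mathbb E|u_j|^2\le2D\,\mathbb E|u-v|^2+2\,\mathbb E|\nabla_yv|^2.$$
Add (5) and average over the conditioning.

For (b), take $P=I$ and $D=128(1+\operatorname{tr}M+\operatorname{tr}M')\Lambda$. The degrees up to $D$ contribute at most $D\,\mathbb E|u-v|^2$. Bound the higher degrees by applying (5) to $u$ and to $v$. ∎

## Appendix B. Approximation in an estimated metric

We start from a band-limited approximation of the link, as in van der Vaart and van Zanten (2009). Fix $\Omega\ge1$ and let $R=C\sqrt{\log(2\Omega)}$. Multiply $g$ by a smooth cutoff that equals one on the ball of radius $R$ and vanishes outside the ball of radius $R+1$. Then convolve with $\Omega^s\varphi(\Omega\,\cdot)$. Here $\varphi$ is a fixed real Schwartz function whose Fourier transform equals one near the origin and is supported in the unit ball.

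The result $g_\Omega$ has $C^b$ norm at most $C$. By Plancherel's theorem,
$$g_\Omega(z)=\int_{|\omega|\le\Omega}\tilde g(\omega)e^{i\omega\cdot z}\,d\omega,\qquad \int|\tilde g(\omega)|^2(1+|\omega|^2)\,d\omega\le CR^s. \tag{6}$$
The moments of $\varphi$ of positive order vanish, and $\mathbb P(|U^TX|>R)\le C\Omega^{-4\beta}$. So $f_\Omega=g_\Omega(U^T\cdot)$ satisfies
$$\|f_\Omega-f\|_4\le C\Omega^{-\beta},\qquad \|\nabla(f_\Omega-f)\|\le C\Omega^{1-\beta}. \tag{7}$$

Now let $B=U+E$ with $\|E\|\le\eta\le1$. Expanding $f_\Omega$ to first order around $B^Tx$ gives the function
$$F(x)=g_\Omega(B^Tx)-\nabla g_\Omega(B^Tx)\cdot E^Tx=\int\tilde g(\omega)\,e^{iB\omega\cdot x}\,(1-iE\omega\cdot x)\,d\omega. \tag{8}$$
The Taylor remainder is at most $C|E^Tx|^b$. By (3) and (7),
$$\|F-f\|_4\le C(\Omega^{-\beta}+\eta^b),\qquad \|F\|_4\le C. \tag{9}$$
The gain from $\eta$ to $\eta^b$ drives the iteration. It remains to bound the cost of representing $F$ in $\mathcal H_M$.

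### B.1 Metrics of small trace

**Lemma 11.** *Suppose that $M\succeq\tau I$, that $\|B-U\|\le\eta\le1$, and that $BB^T\preceq\alpha M$ with $\alpha\ge1$. Then for every $\Omega\ge1$,*
$$\mathcal A(M)\le C\big(\Omega^{-2\beta}+\eta^{2b}+(\operatorname{tr}M)^2\big)+\lambda\,(2\alpha)^{C\Omega^2}(1+\eta^2/\tau).$$

*Proof.* Let $F_D$ be obtained from (8) by replacing $e^{iB\omega\cdot x}$ with its Taylor polynomial of degree $D=\lceil C_0\Omega^2\rceil$. By (3), the Taylor remainder has $L^8$ norm at most $(C\Omega/\sqrt D)^{D+1}$. This is at most $e^{-D}$ if $C_0$ is a large constant. By (6), $\int|\tilde g|\le C\Omega^s$. Hence
$$\|F_D-F\|_4\le C\Omega^{s+1}e^{-D}\le C\Omega^{-\beta}.$$
Put $u=F_De^{-x^TMx/2}$. By (3), (9) and Hölder's inequality,
$$\|u-f\|\le C(\Omega^{-\beta}+\eta^b+\operatorname{tr}M).$$

We bound the norm of $u$ by (F2). In $\mathcal F(M/2)$, the Taylor polynomial has squared norm at most
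$$\sum_{j\le D}\frac{(2\alpha\Omega^2)^j}{j!}\le\alpha^De^{2\Omega^2},$$
and the factor $1-iE\omega\cdot x$ has squared norm at most $1+2\Omega^2\eta^2/\tau$. Apply the product rule and integrate against $|\tilde g|$. This gives $\|u\|_M^2\le(2\alpha)^{C\Omega^2}(1+\eta^2/\tau)$. ∎

### B.2 Metrics concentrated near the relevant subspace

**Lemma 12.** *Suppose that $M\succeq\tau I$, that $\|B-U\|\le\eta\le1/2$, and that $mBB^T\preceq M$, where $\tau,m>0$. Suppose also that $\operatorname{tr}(P_\perp M)\le\theta\le1$ and $\operatorname{tr}M\le\bar m$, where $\bar m\ge1$. Then for every $\Omega\ge1$,*
$$\mathcal A(M)\le C\big(\Omega^{-2\beta}+\eta^{2b}+\theta^{2\kappa}\big)+C\lambda\,d^{\kappa-1}(1+\eta^2/\tau)\,(\bar m\log2\Omega)^{s/2}e^{C\Omega^2/m},$$
$$\mathcal N(M)\le Cd^\kappa\bar m^{s/2}\Lambda^{3s/2}+C(\theta^{\kappa+1}+n^{-2})/\lambda.$$

*Proof.* **Splitting the metric.** Replace $B$ by $B(U^TB)^{-1}$. This changes $\eta$ and $m$ by constant factors, keeps $\eta\le1$, and makes $U^TB=I$ and $U^TE=0$. Define
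$$A=U^TMU,\quad B_0=MUA^{-1},\quad \Pi=I-B_0U^T,\quad M_1=B_0AB_0^T,\quad M_2=M-M_1.$$
Then $cmI\preceq A\preceq\bar mI$, and $M_1$ has rank $s$. Direct multiplication gives $M_2=\Pi M\Pi^T\succeq0$ and $M_2U=0$. Hence $\operatorname{tr}M_2=\operatorname{tr}(P_\perp M_2)\le\theta$.

We also have $\Pi B=B-B_0$ and $\Pi E=E$. Conjugate the inequalities $BB^T\preceq(C/m)M$ and $EE^T\preceq(C\eta^2/\tau)M$ by $\Pi$. This yields
$$(B-B_0)(B-B_0)^T\preceq(C/m)M_2,\qquad EE^T\preceq(C\eta^2/\tau)M_2. \tag{10}$$

**Approximation.** Take $u=\chi_{M_2}F$. By (9) and (F3), $\|u-f\|\le C(\Omega^{-\beta}+\eta^b+\theta^\kappa)$. By (8),
$$u(x)=\int\tilde g(\omega)e^{iB_0\omega\cdot x}\,W_\omega(x)\,d\omega,\qquad W_\omega(x)=\chi_{M_2}(x)\,e^{i(B-B_0)\omega\cdot x}(1-iE\omega\cdot x).$$
Facts (F2) and (F3), together with (10), give
$$\|W_\omega\|_{M_2}^2\le Cd^{\kappa-1}e^{C|\omega|^2/m}(1+|\omega|^2\eta^2/\tau).$$

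Let $\omega\sim N(0,A)$, with density $\gamma_A$, and let $w_2\sim N(0,M_2)$ be independent of $\omega$. Then $B_0\omega+w_2\sim N(0,M)$. Represent each $W_\omega$ as in (F1) by a variable $h_\omega(w_2)$. Then $u$ is represented by $\tilde g(\omega)h_\omega(w_2)/\gamma_A(\omega)$. Therefore
$$\|u\|_M^2\le\int\frac{|\tilde g(\omega)|^2\,\|W_\omega\|_{M_2}^2}{\gamma_A(\omega)}\,d\omega.$$
For $|\omega|\le\Omega$ we have $1/\gamma_A(\omega)\le C\bar m^{s/2}e^{C\Omega^2/m}$. The bound on $\mathcal A(M)$ now follows from (6).

**Effective dimension.** Let $\Phi$ be any feature map of $K_M$, and let $\mathcal V$ be a finite-dimensional subspace of its feature space. Splitting the trace between $\mathcal V$ and $\mathcal V^\perp$ gives
$$\mathcal N(M)\le\dim\mathcal V+\lambda^{-1}\,\mathbb E\operatorname{dist}^2(\Phi(X),\mathcal V).$$
The isotropic Gaussian kernel has the unit-norm feature map
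$$\phi(y)=e^{-|y|^2/2}\bigoplus_{j\ge0}y^{\otimes j}/\sqrt{j!}.$$
The squared distance from $\phi(y)$ to the symmetric tensors of order at most $j$ is a Poisson tail probability. It is at most $|y|^{2(j+1)}/(j+1)!$.

We use $\Phi(x)=\phi(M_1^{1/2}x)\otimes\phi(M_2^{1/2}x)$ and $\mathcal V=\mathcal V_1\otimes\mathcal V_2$. The squared distance to $\mathcal V$ is at most the sum of the squared distances in the two factors.

Let $\mathcal V_2$ consist of the tensors of order at most $\kappa$. Its dimension is at most $Cd^\kappa$. By (3), the mean squared distance to it is at most $C\theta^{\kappa+1}$.

The vector $M_1^{1/2}X$ lies in a fixed $s$-dimensional space. By (3), its norm is at most $C\sqrt{\bar m\Lambda}$ with probability at least $1-n^{-2}$. Cover this ball by $C(\bar m\Lambda)^{s/2}$ unit balls. Translations act unitarily on the feature space. Let $\mathcal V_1$ be spanned by the tensors of order at most $\lceil\Lambda\rceil$ in $s$ variables, translated to each center. Its dimension is at most $C\bar m^{s/2}\Lambda^{3s/2}$, and the mean squared distance to it is at most $2n^{-2}$. ∎

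## Appendix C. Proofs of Theorem 4 and Theorem 5

We choose $a\in(0,1/6]$ such that
$$\beta(1-2a)\ge1,\qquad b(\beta-3a)\ge\beta(1+a),\qquad (\kappa+1)(2\beta-2-11a)\ge2\beta(1+a). \tag{11}$$
This is possible because $\beta>1$, $b>1$ and $(\kappa+1)(\beta-1)>\beta$.

We apply Lemmas 8 and 9 at each iteration, conditionally on the earlier batches. We work on the intersection of their events and of the few further events named below. The total failure probability is at most $CT\rho\le\Lambda^{-a/2}$. On this intersection, $\|\hat f_t\|_{M_t}^2\le Cn$ for all $t$.

### C.1 The search stage

**Trace bounds.** We claim that for all $t\le T_1$,
$$\operatorname{tr}M_t\le2\Lambda^{-\beta},\qquad \|\nabla\hat f_t\|^2\le C\Lambda,\qquad \operatorname{tr}\hat H_t\le\Lambda^2. \tag{12}$$
The first bound follows from the third at time $t-1$. The second follows from the first, from $\|\hat f_t-f\|\le C$, and from Lemma 10(a) with $P=I$ and $v=f$. The third then follows from Lemma 9.

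**Contraction.** Suppose that $1\le t\le T_1$ and that $\hat H_{t-1}$ covers $S$ with error $\eta\le1$. Apply Lemma 11 with $\Omega=\Omega_\circ$ and $\alpha=C\Lambda^{\beta+2}$. Since $\Omega_\circ^2=\Lambda^{1-2a}$, we have $(2\alpha)^{C\Omega_\circ^2}=n^{o(1)}$. So the last term in that lemma is at most $n^{o(1)}d/n\le\Omega_\circ^{-2\beta}$. Lemma 8 now gives
$$\|\hat f_t-f\|\le C(\Omega_\circ^{-\beta}+\eta^b). \tag{13}$$
By Lemma 9 and (12), $\hat H_t$ covers $S$ with error $C_1(\Omega_\circ^{-\beta}+\eta^b)$, where $C_1=C_1(s,\beta,L)$.

Fix $\eta_0\le1$ with $C_1\eta_0^{b-1}\le1/4$. If $\eta\le\eta_0$, the new error is at most $\eta/4+C_1\Omega_\circ^{-\beta}$. In particular, it is again at most $\eta_0$.

**Initialization.** Apply Lemma 11 to $M_0=\tau_0I$, with $B=U$, $\eta=0$, $\alpha=d\Lambda^\beta$ and a constant $\Omega$. Choose $k\ge\kappa$ at least as large as the exponent $C\Omega^2$ in that lemma. Then $\mathcal A(M_0)\le C\Omega^{-2\beta}+o(1)$.

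By Lemmas 8 and 9, $\hat H_0$ covers $S$ with error $C\Omega^{-\beta}+o(1)$. This is at most $\eta_0$ for a suitable $\Omega=\Omega(s,\beta,L)$, which fixes $k$. The contraction step then shows that
$$\hat H_{s-1}\text{ covers }S\text{ with error }\eta_0. \tag{14}$$
The rest of the proof uses only (14) and $k\ge\kappa$.

**End of the stage.** After $\lceil\beta\log\Lambda\rceil$ further contraction steps, $\hat H_{T_1-1}$ covers $S$ with error $C\Omega_\circ^{-\beta}$. By (13),
$$\|\hat f_{T_1}-f\|\le C\Omega_\circ^{-\beta}. \tag{15}$$

### C.2 The refinement stage

We show by induction that for $T_1\le t\le T$,
$$\|\hat f_t-f\|\le C\Omega_t^{-\beta},\qquad \operatorname{tr}(P_\perp M_t)\le1,\qquad \Lambda(1+\operatorname{tr}M_t)\,\Omega_t^{-2\beta}\le C. \tag{16}$$
For $t=T_1$ this follows from (12), (15) and the first condition in (11).

Assume (16) at time $t$. Write $\Omega=\Omega_t$ and $\Omega_+=\Omega_{t+1}$. Lemma 10(a) with $v=f$ gives
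$$\|P_\perp\nabla\hat f_t\|^2\le C\Lambda\Omega^{-2\beta},\qquad \|\nabla\hat f_t\|^2\le C.$$
Here we used $P_\perp\nabla f=0$ and $\Omega^{2\beta}\le n^{2\beta/(2\beta+s)}$. The latter bound also gives $(\rho N)^{-1/2}\le\Omega^{-\beta}$. By Lemma 9,
$$\hat H_t\text{ covers }S\text{ with error }\eta=\Lambda^a\Omega^{-\beta},\qquad \operatorname{tr}(P_\perp\hat H_t)\le\Lambda^{1+2a}\Omega^{-2\beta},\qquad \operatorname{tr}\hat H_t\le\Lambda^{2a}. \tag{17}$$
The spare factors of $\Lambda^a$ absorb the constants. Thus the constants do not grow along the induction.

Now let $t<T$. We have $\Lambda\le\Omega^3$ and $\Omega\le\Omega_+\le\Omega^{1+a}$. In both cases of the schedule, $m_{t+1}\Lambda\le\Omega^{2+5a}$. Hence
$$\operatorname{tr}(P_\perp M_{t+1})\le\theta:=2\Omega^{2-2\beta+11a},\qquad \operatorname{tr}M_{t+1}\le\bar m:=2\Lambda^{2a}\Omega_+^2,\qquad \eta\le\Omega^{-\beta+3a}.$$
By (11) and $2\kappa\ge\kappa+1$, we get $\theta\le1$ and
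$$\eta^{2b}+\theta^{2\kappa}+\theta^{\kappa+1}\le C\Omega_+^{-2\beta}.$$
Moreover, $\eta^2/\tau_{t+1}=\Lambda^{2a}d$.

Apply Lemma 12 at resolution $\Omega_+$, with $m=m_{t+1}/C$. Insert the result in Lemma 8 and use $\rho\lambda N\ge1$. This gives
$$\|\hat f_{t+1}-f\|^2\le C\Omega_+^{-2\beta}+C\Lambda^{3(2\beta+s)}\,\frac{d^\kappa\,\Omega_+^s}{n}\,\exp\!\big(C\Omega_+^2/m_{t+1}\big).$$
There are two cases for the last term.

- If $\Omega>\Lambda^{1/a}$, the exponential is a constant. The term is then at most $C\Omega_+^{-2\beta}$, because $\Omega_+\le\Omega_\star$.
- If $\Omega\le\Lambda^{1/a}$, then both the exponential and $\Omega_+$ are $n^{o(1)}$. The term is then at most $n^{o(1)}d^\kappa/n\le\Omega_+^{-2\beta}$.

This proves the first part of (16) at time $t+1$. The second part is $\theta\le1$. For the third, (11) gives
$$\Lambda(1+\operatorname{tr}M_{t+1})\,\Omega_+^{-2\beta}\le(2\Lambda+\Omega^{2+11a})\,\Omega^{-2\beta}\le3.$$
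The induction is complete. At $t=T$, the first part of (16) is Theorem 5.

### C.3 The subspace and the EGOP

By (17), $\hat H_T$ has $s$ eigenvalues that are at least $c$. So $\hat H_T\succeq cP_{\hat S}$, and
$$\|P_{\hat S}-P_S\|_F^2=2\operatorname{tr}(P_\perp P_{\hat S})\le C\operatorname{tr}(P_\perp\hat H_T)\le C\Lambda^{1+2a}\Omega_\star^{-2\beta}.$$

For the EGOP, let $\Omega=\Omega_\star$ and $M'=\Omega^2P_S$. By (6) and (F1), $\|f_\Omega\|_{M'}^2\le C\Omega^sR^s\le n^2$. Lemma 10(b) with $v=f_\Omega$, together with (7) and (16), gives
$$\|\nabla(\hat f_T-f)\|^2\le C\Lambda^{1+2a}\Omega^{2-2\beta}.$$
Let $\Delta^2$ be the average of $|\nabla(\hat f_T-f)|^2$ over the last batch. Let $H_N$ be the average of $\nabla f\nabla f^T$ over the same batch. By Markov's inequality, with probability at least $1-2\rho$,
$$\Delta^2\le C\Lambda^{1+3a}\Omega^{2-2\beta},\qquad \|H_N-H\|_F\le C(\rho N)^{-1/2}\le C\Omega^{-\beta}.$$
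Since $\nabla f$ is bounded, $\|\hat H_T-H_N\|\le C\Delta+\Delta^2$. Hence $\|\hat H_T-H\|\le C\Lambda\,\Omega_\star^{1-\beta}$. This proves Theorem 4. ∎

## Appendix D. Proof of Theorem 7

Assumption 2 holds with $Z=0$, and (12) does not depend on the choice of $k$. It therefore suffices to prove (14) when $n\ge d^{\ell+\epsilon}$. In this appendix, constants may depend on $g$. A larger constant in the definition of covering affects only the factor $n^{o(1)}$ in the contraction step.

Let $V_j$ be a matrix whose columns form an orthonormal basis of $S_j$, with $V_s=I$. We show by induction that for $j\le s$ there is a matrix $\hat V_j$, determined by the first $j$ iterations, such that
$$\|\hat V_j-UV_j\|\le C\Lambda^{-1/2},\qquad \hat V_j\hat V_j^T\preceq C\hat H_{j-1}. \tag{18}$$
For $j=0$ there is nothing to prove. For $j=s$, (18) implies (14).

Assume (18) for some $j<s$. Write $M=M_j$ and $\hat f=\hat f_j$, and fix a column $v$ of $V_{j+1}$. By the definition of $S_{j+1}$,
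$$v=\mathbb E[\,p(V_j^T\zeta,\zeta)\,\nabla g(\zeta)\,]$$
for a fixed polynomial $p$ of degree at most $\ell-1$ in its second argument. Define
$$\psi(x)=p(\hat V_j^Tx,\,U^Tx),\qquad \hat v=\frac1N\sum_i\psi(X_i')\,\nabla\hat f(X_i').$$
We compare $\hat v$ with $Uv$ in three steps.

**Replacing $UV_j$ by $\hat V_j$.** By (18) and (3),
$$\big|\mathbb E[\psi\nabla f]-Uv\big|\le C\Lambda^{-1/2}.$$

**Replacing $f$ by $\hat f$.** For a unit vector $w$, Gaussian integration by parts gives
$$\mathbb E[\psi\,\partial_w(\hat f-f)]=\mathbb E[(\hat f-f)\,\phi_w],\qquad \phi_w=\langle w,x\rangle\psi-\partial_w\psi.$$
The polynomial $\phi_w$ is a combination, with bounded coefficients, of boundedly many products of linear forms $\xi\cdot x$. In each product, at most $\ell$ of the vectors $\xi$ are general unit vectors, and these satisfy $\xi\xi^T\preceq M/\tau_j$. The others are columns of $\hat V_j$, and these satisfy $\xi\xi^T\preceq(C/m_j)M$.

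By (F2), the function $u_w=\phi_we^{-x^TMx/2}$ therefore satisfies $\|u_w\|_M^2\le\Lambda^Cd^\ell$. By (3) and (12), $\|\phi_w\|\le C$ and $\|\phi_w-u_w\|\le C\Lambda^{-\beta}$. Using (4), Lemma 8 and $\lambda\|f_\lambda\|_M^2\le L^2$, we obtain
$$\begin{aligned}\big|\mathbb E[(\hat f-f)\phi_w]\big|&\le\|\hat f-f_\lambda\|\,\|\phi_w\|+\|f_\lambda-f\|\,\|\phi_w-u_w\|+\lambda\|f_\lambda\|_M\|u_w\|_M\\&\le C\Lambda^{-\beta/2}+\Lambda^C\sqrt{d^\ell/n}\ \le\ C\Lambda^{-1/2}.\end{aligned}$$
On the event of Lemma 8 this holds for all $w$ at once. Hence $|\mathbb E[\psi\nabla(\hat f-f)]|\le C\Lambda^{-1/2}$.

**Sampling.** By (F1), Lemma 8 and (12), $\sup|\nabla\hat f|^2\le C/\lambda$. So, conditionally on $\hat f$,
$$\mathbb E\big|\hat v-\mathbb E[\psi\nabla\hat f]\big|^2\le C/(\lambda N).$$
By Markov's inequality, this sampling error is at most $\Lambda^{-1/2}$ with probability at least $1-\rho$.

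The three steps give $|\hat v-Uv|\le C\Lambda^{-1/2}$. By Chebyshev's inequality, $\frac1N\sum_i\psi(X_i')^2\le C$ with probability at least $1-\rho$. Cauchy–Schwarz then gives $\hat v\hat v^T\preceq C\hat H_j$.

Collect the vectors $\hat v$, one for each column of $V_{j+1}$, into a matrix $\hat V_{j+1}$. It satisfies (18) with $j+1$ in place of $j$. The additional failure probability over all $s$ steps is $O(\rho)$. This proves (14), and the rest of Appendix C applies unchanged. ∎
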